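\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,enumitem,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\OPT}{\mathsf{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Tight Bounds for Online Combinatorial Auctions\\ with Bounded Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

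\begin{document}
\maketitle

\begin{abstract}
We study online combinatorial auctions with $m$ agents, $n$ items, and bundles of at most $k$ items. For the prophet IID model, Marinkovic, Soto, and Verdugo proved that the competitiveness of every online algorithm is $O(\log(k)/k)$, $O(\log(m)/m)$, and $O(\log(n)/\sqrt n)$. We remove the logarithm from all three bounds, which makes them optimal up to a constant. In our instance, the offline optimum serves $\Omega(k)$ agents and an online algorithm serves at most $3/2$, in expectation. The main tool is a 3-uniform hypergraph with polynomially many induced matchings of linear size, obtained from a coupling of random variables with infinite mean.

On the algorithmic side, we give a polynomial-time $1/(27k+2)$-competitive algorithm for the order-oblivious and single-sample prophet models, where the previous guarantee was $\Omega(1/k^2)$. Together, the two results show that the optimal competitiveness is $\Theta(1/\min\{k,m,\sqrt n\})$, for all values of the parameters, in each of seven standard prophet and secretary models.
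\end{abstract}

\section{Introduction}

Prophet inequalities and secretary problems measure what a decision-maker loses by having to commit before seeing the whole input. In the first family of problems the input is drawn from distributions, and in the second it is arbitrary but comes in random order. When a single item is for sale, the loss is a constant factor in both.

In a combinatorial auction there are many items, and the agents have weights for bundles of them. The agents arrive one at a time, and each must immediately receive either a bundle of unsold items or nothing. A bundle sold early may contain an item needed by each of several later agents, so the loss grows with the size of the bundles. In the \emph{$k$-bounded} problem, every bundle has at most $k$ items. An algorithm is $\gamma$-competitive if its expected weight is at least $\gamma$ times the expected offline optimum.

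Algorithms with competitiveness $\Omega(1/k)$ were given by Kesselheim et al.~\cite{KRTV} for the secretary model and by Correa et al.~\cite{CCFPW} for the prophet model. Marinkovic, Soto, and Verdugo~\cite{MSV} obtained $(1-o(1))/k$ in all the random-order models. They also proved that, even for independent and identically distributed (IID) agents, the competitiveness is $O(\log(k)/k)$, $O(\log(m)/m)$, and $O(\log(n)/\sqrt n)$, where $m$ counts the agents and $n$ the items. Their work leaves two asymptotic gaps. One is the logarithmic factor. The other concerns adversarial arrivals when only a sample is available: there, the best guarantee we know of is the $\Omega(1/k^2)$ of Korula and P\'al~\cite{KP}. We close both gaps.

\subsection{Our Results and Techniques}

Our main result is that the competitiveness of every algorithm in the prophet IID model is
\[
O\left(\frac{1}{\min\{k,m,\sqrt n\}}\right),
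\]
even with weights in $\{0,1\}$ (Theorem~\ref{thm:upper}). The bound persists when the constraint is an intersection of $k$ partition matroids (Theorem~\ref{thm:partite}).

To our knowledge, no $o(\log(k)/k)$ bound was known in any of the models considered here. The closest recent result is by Fotakis, Platanos, and Tolias~\cite{FPT}, who obtain $O(\log(k)/k)$ for the more restricted class of single-minded agents, with non-identical distributions and adversarial order. Bounds of order $1/k$ were known for two harder problems. Ma, MacRury, and Zhang~\cite{MMZ} show that $1/(k+1)$ is optimal for prime powers $k$ when the benchmark is a linear relaxation (see also~\cite{MNV}); that benchmark can exceed the offline optimum by a factor of order $k$. Tr\"obst and Udwani~\cite{TU} prove an upper bound of $(2+o(1))/k$ when the input is fully adversarial. For $k=2$, Soto and Verdugo~\cite{SV} give improved constants.

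We keep the outline of the instance in~\cite{MSV}: each agent draws a label, and its bundles have a rigid random part and a flexible part, which has to avoid the rigid parts of the other agents. In~\cite{MSV}, this amounts to guessing one bit for each other label. Every accepted bundle then halves the chances of the later agents, and logarithmically many agents can be served. Repeating the test lowers these chances, but it enlarges the bundles in proportion. We replace the bit by a gadget that we call a \emph{lock}. With $s$ labels, a guess uses $O(1)$ items and succeeds with probability at most $1/(2s)$. Yet, in hindsight, $s$ disjoint correct guesses fit in a pool of $O(s)$ items.

Locks are related to Ruzsa--Szemer\'edi graphs. Fischer et al.~\cite{FLNRRS} construct graphs on $N$ nodes with $N^{\Omega(1/\log\log N)}$ induced matchings of linear size, by rounding inner products with nearly orthogonal vectors. We borrow this rounding, but we need $N^{\Omega(1)}$ matchings. In their construction each vector is a difference of two points of a $d$-dimensional grid, and the grid has $d^{\Theta(d)}$ points so that it is almost invariant under translation. We write each vector as a sum of \emph{three} points, and show that $2^{O(d)}$ points then suffice. For this we use an example of Puccetti, Rigo, Wang, and Wang~\cite{PRWW}: three distributions with infinite means that can be coupled to have either of two different constant sums.

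On the algorithmic side, we give a $1/(27k+2)$-competitive order-oblivious algorithm, and hence a single-sample prophet inequality with the same guarantee (Theorem~\ref{thm:kbca}). The algorithm works for every independence system that has a \emph{certificate sampler} in the sense of~\cite{MSV} (Theorem~\ref{thm:template}). As in~\cite{KP}, it samples all but a $\Theta(1/k)$ fraction of the agents. As in~\cite{KRTV,MSV}, it solves a linear program at each arrival. The additional step is to solve this program on a fresh random third of the sample. Subsampling is a familiar way to make an algorithm stable, and here it lets us compare the choices of two online agents inside one common instance. For XOS valuations, which have no complementarities, single-sample prophet inequalities were obtained by different methods in~\cite{DKLRS,CD}.

\medskip
\noindent\textbf{Summary of the bounds.} The prophet IID model is the easiest of the seven models in~\cite{MSV}, and the order-oblivious model is the hardest. Our results therefore determine the optimal competitiveness in all of them, up to an absolute constant (Theorem~\ref{thm:tight}). Section~\ref{sec:table} compares the old and new bounds and states what remains open.

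\section{Preliminaries}

We write $\NN=\{1,2,\ldots\}$ and $[s]=\{1,\ldots,s\}$. We abbreviate $B\cup\{a\}$ and $B\setminus\{a\}$ as $B+a$ and $B-a$. The terminology in this section follows~\cite{MSV}.

\subsection{Combinatorial Assignment and Auctions}

Let $(E,\calI)$ be an independence system, that is, a finite set $E$ with a nonempty downward-closed family $\calI$ of subsets. Let $A$ be a set of $m$ agents. A \emph{weight profile} $\bm w$ gives each agent $a$ a function $w_a\colon E\to\RR_+$, extended by $w_a(\bot)=0$. An assignment $M\colon A\to E\cup\{\bot\}$ is \emph{feasible} if the elements of $E$ that it assigns are distinct and form a set in $\calI$. Its weight is $\sum_a w_a(M(a))$, and $\OPT(\bm w)$ is the maximum weight of a feasible assignment. For $R\subseteq A$, we write $\bm w(R)$ for the restriction of the profile to $R$.

In a \emph{$k$-bounded combinatorial auction}, $\calI$ is the family of matchings of a hypergraph $G=(V,E)$ whose edges are nonempty and have size at most $k$. The nodes are the items and the edges are the bundles. A \emph{$(k,m,n)$-instance} is a $k$-bounded auction with $m$ agents and at most $n$ items.

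\subsection{Online Models}

The algorithm knows $(E,\calI)$ and $A$. When an agent arrives, the algorithm learns its weight function and irrevocably assigns it an element or $\bot$, keeping the assignment feasible.

\medskip
\noindent\textbf{Prophet models.} The functions $w_a\sim\calD_a$ are independent, and the benchmark is $\EE[\OPT(\bm w)]$. The distributions are known in the \emph{prophet} model, where the order is adversarial, and in the \emph{prophet-secretary} model, where it is uniformly random. The \emph{prophet IID} model has one common known distribution and a fixed order. In the \emph{single-sample prophet} and \emph{single-sample prophet-secretary} models, the algorithm is given only one independent sample from each $\calD_a$.

\medskip
\noindent\textbf{Secretary models.} The profile is arbitrary and unknown, and the benchmark is $\OPT(\bm w)$. In the \emph{secretary} model, the order is uniformly random. In the \emph{order-oblivious} model, the algorithm picks a possibly random number $\tau$ and observes a uniformly random set $T$ of $\tau$ agents, who receive $\bot$. The others then arrive in an adversarial order, which may depend on $\bm w$ and $T$.

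\medskip
The following comparison of these seven models is standard. The reduction to a single sample is due to Azar, Kleinberg, and Weinberg~\cite{AKW}.

\begin{proposition}\label{prop:models}
Fix $(E,\calI)$ and $A$. A $\gamma$-competitive order-oblivious algorithm yields a $\gamma$-competitive algorithm in each of the seven models. A $\gamma$-competitive algorithm in any of them yields one in the prophet IID model.
\end{proposition}

\begin{proof}
In the secretary model, let $T$ consist of the first $\tau$ arrivals. In the single-sample models, choose $T$ at random, show the algorithm the samples of the agents in $T$, and ignore these agents when they arrive. The profile formed by the samples on $T$ and the true weights outside $T$ has distribution $\prod_a\calD_a$ and is independent of $T$, so the guarantee carries over. If the distributions are known, we draw the samples ourselves.

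For the second statement, take an IID instance and name the arriving agents by a uniformly random permutation of $A$. The resulting profile is IID, and the arrival order is uniform and independent of it. So an algorithm for a random-order model keeps its guarantee. The same is true for the adversarial-order prophet models, and for the order-oblivious model by the first statement. Any samples needed can be drawn from the known distribution.
\end{proof}

\section{Tight Upper Bounds for \texorpdfstring{$k$}{k}-bounded Combinatorial Auctions}

This section proves our main result.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all $k,m,n\in\NN$, some prophet IID $(k,m,n)$-instance with weights in $\{0,1\}$ admits no online algorithm with competitiveness larger than
\[
\frac{C}{\min\{k,m,\sqrt n\}}.
\]
Moreover, if $m$ is fixed and $k,n$ are unrestricted, no algorithm has competitiveness larger than $1/m$.
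\end{theorem}

The instance is made of copies of the following gadget.

\begin{definition}
An \emph{$r$-lock} consists of a finite set $W$, a family $\calK$ of subsets of $W$ called \emph{keys}, and a random set $U\subseteq W$, such that:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item Every realization of $U$ contains $r$ pairwise disjoint keys.\label{lock-a}
\item Every key $K\in\calK$ satisfies $\PP[K\subseteq U]\le 1/(2r)$.\label{lock-b}
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lock}
For every $r\in\NN$, there is an $r$-lock with $|W|\le 12240\,r$ in which every key has size $51$.
\end{lemma}

What matters is that the keys have constant size and $|W|=O(r)$. We have not optimized the constants.

\subsection{Construction of the Locks}

We first find $2^{O(d)}$ integer vectors, with repetitions, such that every sign vector is the sum of three of them in linearly many disjoint ways. The coupling used in each coordinate is, up to an affine change of variables, that of~\cite[Example 2.6]{PRWW}.

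\begin{lemma}\label{lem:triples}
For every $d\in\NN$, there are a set $\Omega$ with $|\Omega|\le 3\cdot 8^d$ and a map $g\colon\Omega\to\ZZ^d$ with the following property. For every $\theta\in\{-1,1\}^d$, there is a family $\calM_\theta$ of $8^d/2$ pairwise disjoint three-element subsets of $\Omega$ such that
\[
\sum_{\omega\in Q}g(\omega)=\theta\qquad\text{for every }Q\in\calM_\theta.
\]
\end{lemma}

\begin{proof}
For $y\in\NN^d$, let $|y|=\sum_i y_i$, and note that $\sum_{y\in\NN^d}2^{-|y|}=1$. For each $h\in\{1,2,3\}$ and each $y\in\NN^d$ with $|y|\le 3d$, we put in $\Omega$ exactly $2^{3d-|y|}$ elements of \emph{class} $(h,y)$. Then $|\Omega|\le 3\cdot 8^d$. For an element $\omega$ of class $(h,y)$ and $i\in[d]$, define
\[
g(\omega)_i=\begin{cases}2^{y_i}&\text{if }h\in\{1,2\},\\ -2^{y_i+1}-1&\text{if }h=3.\end{cases}
\]

Fix $\theta$. Let $Z\in\NN^d$ have independent coordinates with $\PP[Z_i=z]=2^{-z}$, and let $\beta\in\{0,1\}^d$ be uniform and independent of $Z$. Define $Y^1,Y^2,Y^3\in\NN^d$ by
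\[
(Y^1_i,Y^2_i,Y^3_i)=\begin{cases}
(Z_i,\;Z_i,\;Z_i)&\text{if }\theta_i=-1,\\
(Z_i+1,\;1,\;Z_i)&\text{if }\theta_i=1\text{ and }\beta_i=0,\\
(1,\;Z_i+1,\;Z_i)&\text{if }\theta_i=1\text{ and }\beta_i=1.
\end{cases}
\]
In each of the three cases,
\begin{equation}\label{eq:sum}
2^{Y^1_i}+2^{Y^2_i}-2^{Y^3_i+1}-1=\theta_i.
\end{equation}
On the other hand, every $Y^h_i$ has the same distribution as $Z_i$, whatever $\theta_i$ is. This needs checking only for $\theta_i=1$ and $h\in\{1,2\}$. In that case $\PP[Y^h_i=1]=1/2$, and $\PP[Y^h_i=z]=\frac12\cdot 2^{-(z-1)}=2^{-z}$ for $z\ge2$. Since different coordinates are independent,
\begin{equation}\label{eq:marginal}
\PP[Y^h=y]=2^{-|y|}\qquad\text{for all }h\in\{1,2,3\}\text{ and }y\in\NN^d.
\end{equation}

We now turn the coupling into disjoint triples. Call an outcome $(z,b)$ of $(Z,\beta)$ \emph{short} if $|z|\le 2d-1$. The variable $|Z|$ is distributed as the time of the $d$-th head in a sequence of fair coin tosses. Hence the short outcomes have total probability $1/2$, which is the probability of at least $d$ heads in $2d-1$ tosses.

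For each short outcome $(z,b)$, create
\[
8^d\cdot\PP[(Z,\beta)=(z,b)]=2^{2d-|z|}\in\NN
\]
requests. Each of them asks for one element from each of the classes $(1,Y^1)$, $(2,Y^2)$, $(3,Y^3)$ determined by this outcome. These classes exist because $|Y^h|\le|z|+d\le 3d$. There are $8^d/2$ requests in total. By~\eqref{eq:marginal}, at most $8^d\cdot2^{-|y|}$ of them involve a given class $(h,y)$, and this is the number of elements in that class. So all requests can be served with no element used twice. Let $\calM_\theta$ be the resulting family of triples. By~\eqref{eq:sum}, each of them sums to $\theta$.
\end{proof}

Next we round inner products, following the idea of~\cite{FLNRRS}. For $\theta\in\{-1,1\}^d$ and $\omega\in\Omega$, define the \emph{digit}
\[
\phi_\theta(\omega)=\left\lfloor \frac{6}{d}\,\langle\theta,g(\omega)\rangle\right\rfloor \bmod 15\ \in\ZZ_{15}.
\]
The three digits on a triple of $\calM_\theta$ are enough to locate $\theta$ approximately.

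\begin{lemma}\label{lem:digits}
Let $\theta,\eta\in\{-1,1\}^d$ and $Q\in\calM_\theta$. If $\phi_\eta(\omega)=\phi_\theta(\omega)$ for every $\omega\in Q$, then $\langle\theta,\eta\rangle>d/2$. For fixed $\theta$ and uniformly random $\eta$, the latter event has probability at most $e^{-d/8}$.
\end{lemma}

\begin{proof}
For each $\omega\in Q$, equality of the digits implies that $\frac6d\langle\theta-\eta,g(\omega)\rangle$ is at distance less than $1$ from $15\ZZ$. Adding over the three elements of $Q$, we find that
\[
\xi=\frac6d\,\langle\theta-\eta,\theta\rangle=6-\frac6d\,\langle\theta,\eta\rangle
\]
is at distance less than $3$ from $15\ZZ$. Since $0\le\xi\le12$, this forces $\xi<3$, that is, $\langle\theta,\eta\rangle>d/2$. For uniform $\eta$, the inner product is a sum of $d$ independent uniform signs. By Hoeffding's inequality, it exceeds $d/2$ with probability at most $\exp(-(d/2)^2/(2d))=e^{-d/8}$.
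\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lock}]
Choose $d\in\NN$ with $2r\le 8^d<16r$, and take $\Omega$ from Lemma~\ref{lem:triples}. Let $W=[17]\times\Omega\times\ZZ_{15}$, so that $|W|\le 17\cdot3\cdot16r\cdot15=12240\,r$. Draw $\eta_1,\ldots,\eta_{17}\in\{-1,1\}^d$ independently and uniformly, and set
\[
U=\{(t,\omega,\phi_{\eta_t}(\omega)) : t\in[17],\ \omega\in\Omega\}.
\]
For every choice of vectors $\theta_1,\ldots,\theta_{17}\in\{-1,1\}^d$ and triples $Q_t\in\calM_{\theta_t}$, we have a key
\[
K=\{(t,\omega,\phi_{\theta_t}(\omega)) : t\in[17],\ \omega\in Q_t\},
\]
of size $51$.

To check~\ref{lock-a}, take $\theta_t=\eta_t$ for all $t$. Each $\calM_{\eta_t}$ has $8^d/2\ge r$ triples. For $\ell\in[r]$, form a key from the $\ell$-th triple of each of these families. The $r$ keys are pairwise disjoint and contained in $U$.

To check~\ref{lock-b}, fix a key $K$ as above. If $K\subseteq U$, then $\phi_{\eta_t}$ agrees with $\phi_{\theta_t}$ on $Q_t$ for every $t$. By Lemma~\ref{lem:digits}, the independence of the $\eta_t$, and the inequality $17/8>\ln 8$,
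\[
\PP[K\subseteq U]\le e^{-17d/8}\le 8^{-d}\le\frac1{2r}.\qedhere
\]
\end{proof}

\begin{remark}
The hypergraph mentioned in the abstract has node set $\Omega\times\ZZ_{15}$, of size $N\le45\cdot8^d$. By the probability bound in Lemma~\ref{lem:digits}, we can greedily choose at least $e^{d/8}=N^{\Omega(1)}$ sign vectors with pairwise inner products at most $d/2$. For each chosen $\theta$, include the edges $\{(\omega,\phi_\theta(\omega)):\omega\in Q\}$ for $Q\in\calM_\theta$. These form a matching of size at least $N/90$. By Lemma~\ref{lem:digits}, the nodes of one matching span no edge of another.
\end{remark}

\subsection{The Hard Instance}\label{sec:instance}

Fix positive integers $m$ and $s\le r$, and take the $r$-lock $(W,\calK,U)$ of Lemma~\ref{lem:lock}. For each \emph{label} $i\in[s]$, the hypergraph $G=(V,E)$ has a node $x_i$ and a separate copy $W_i$ of $W$. For $X\subseteq W$, we write $X[i]$ for the copy of $X$ in $W_i$.

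Given a label $i$ and a realization $X$ of $U$, an \emph{edge of type $(i,X)$} is any set of the form
\begin{equation}\label{eq:edge}
\{x_i\}\ \cup\ (W\setminus X)[i]\ \cup\bigcup_{j\in[s]\setminus\{i\}}K_j[j],\qquad\text{where }K_j\in\calK\text{ for all }j\ne i.
\end{equation}
In words, the edge takes all of its own pool except $X$, and one key from each other pool. Let $E$ consist of the edges of all types. Then
\begin{equation}\label{eq:sizes}
|V|\le s\,(12240\,r+1)\qquad\text{and}\qquad |e|\le 12240\,r+51s\quad\text{for every }e\in E.
\end{equation}

The common distribution $\calD$ is as follows. An agent is \emph{active} with probability $q=\min\{1,s/m\}$, and otherwise its weight function is zero. An active agent draws a uniform label $i\in[s]$ and an independent realization $X$ of $U$. It gives weight one to the edges of type $(i,X)$ and weight zero to all others.

\begin{lemma}\label{lem:online}
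On this instance, every online algorithm has expected weight at most $1+mq/(2r)\le 3/2$.
\end{lemma}

\begin{proof}
We may assume that the algorithm is deterministic, by fixing its random choices, and that it assigns no edge of weight zero. Condition on the event that its first assignment is made at step $t$, and on the draws of the first $t$ agents. This fixes the assigned edge $e$, together with its label $i$ and its keys $K_j$ as in~\eqref{eq:edge}. The later agents are still distributed according to $\calD$.

Suppose that a later agent has an edge of weight one disjoint from $e$. Then it is active, say with type $(j,X)$. We have $j\ne i$, since otherwise both edges contain $x_i$. Moreover, its edge contains $(W\setminus X)[j]$ and $e$ contains $K_j[j]$, so $K_j\subseteq X$. By property~\ref{lock-b}, all this happens with probability at most $q/(2r)$. Thus the expected number of assignments after the first is at most $mq/(2r)$. Finally, $mq\le s\le r$.
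\end{proof}

\begin{lemma}\label{lem:offline}
For any realizations $X_1,\ldots,X_s$ of $U$, there are pairwise disjoint edges $e_1,\ldots,e_s$ such that $e_i$ has type $(i,X_i)$. Consequently,
\[
\EE[\OPT(\bm w)]\ge s\bigl(1-(1-q/s)^m\bigr).
\]
\end{lemma}

\begin{proof}
For each $j$, property~\ref{lock-a} provides pairwise disjoint keys $K_{ij}\subseteq X_j$, one for each $i\ne j$. Let
\[
e_i=\{x_i\}\cup(W\setminus X_i)[i]\cup\bigcup_{j\ne i}K_{ij}[j].
\]
Inside $W_j$, the edge $e_j$ uses the complement of $X_j$, and the other edges use disjoint subsets of $X_j$. So the edges are pairwise disjoint.

Given the draws of the agents, select one agent for each label $i$ that appears, and let $X_i$ be its set. Choose $X_i$ arbitrarily for the other labels. The edges above serve all the selected agents, so $\OPT(\bm w)$ is at least the number of labels that appear. Each label appears with probability $1-(1-q/s)^m$.
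\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $u=\min\{k,m,\sqrt n\}$ and $C_0=12291$. We show that $C=6C_0$ works. If $u<C_0$, the bound is trivial. Otherwise, take $r=s=\lfloor u/C_0\rfloor\ge u/(2C_0)$. By~\eqref{eq:sizes}, the edges have size at most $C_0s\le k$, and there are at most $C_0s^2\le n$ nodes. Since $s\le m$, we have $q/s=1/m$, and Lemma~\ref{lem:offline} gives $\EE[\OPT(\bm w)]\ge(1-1/e)s$. By Lemma~\ref{lem:online}, the competitiveness is at most
\[
\frac{3}{2(1-1/e)s}\le\frac3s\le\frac{6C_0}{u}.
\]

For the last statement, fix $m$ and let $r=s\to\infty$, so that eventually $q=1$. The online bound $1+m/(2s)$ tends to $1$, and the offline bound $s(1-(1-1/s)^m)$ tends to $m$.
\end{proof}

\subsection{Intersections of Partition Matroids}

A hypergraph is \emph{$k$-partite} if its nodes can be colored with at most $k$ colors so that no edge repeats a color. Its matchings are then the common independent sets of $k$ unitary partition matroids on $E$. Indeed, for each color, group the edges by their node of that color, and put each edge without such a node in a part of its own.

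\begin{theorem}\label{thm:partite}
The bound $C/\min\{k,m,\sqrt n\}$ of Theorem~\ref{thm:upper} holds for $k$-partite hypergraphs, with a larger absolute constant $C$. In particular, every algorithm for online combinatorial assignment over intersections of $k$ partition matroids has competitiveness $O(1/k)$ in the prophet IID model.
\end{theorem}

\begin{proof}
Take the instance of Section~\ref{sec:instance} with $r=53s$, and let $\kappa=\lceil 8|W|/s\rceil=O(1)$. Two independent uniform maps $W\to[\kappa]$ agree on $s$ or more points with probability at most
\[
\binom{|W|}{s}\kappa^{-s}\le\left(\frac{e|W|}{s\kappa}\right)^s\le 2^{-s}.
\]
Since $\binom s2 2^{-s}<1$, there are maps $f_1,\ldots,f_s\colon W\to[\kappa]$ any two of which agree on fewer than $s$ points. Give the copy of $v\in W$ in $W_i$ the color $(v,f_i(v))$, and give all the nodes $x_i$ one extra color. This uses at most $\kappa|W|+1=O(s)$ colors. No color repeats inside a pool $W_i$, and two different pools share fewer than $s$ colors.

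Delete every edge that repeats a color. Lemma~\ref{lem:online} remains true, and we claim that Lemma~\ref{lem:offline} does too. For each $j$, fix $r$ disjoint keys in $X_j$, and choose the keys $K_{ij}$ among them one at a time. When choosing $K_{ij}$, we exclude a key $K$ if
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item it was already chosen as $K_{i'j}$ for some $i'$;
\item some color of $K[j]$ appears in $W_i$; or
\item some color of $K[j]$ appears in a set $K_{ij'}[j']$ chosen earlier.
\end{enumerate}
A given color occurs in at most one of the $r$ sets $K[j]$. So the three conditions exclude fewer than $s$, $s$, and $51s$ keys, respectively, and some key remains. The resulting edges $e_1,\ldots,e_s$ are pairwise disjoint, and none of them repeats a color. This proves the claim.

The instance has at most $C_1s$ colors and $C_1s^2$ nodes, for an absolute constant $C_1\ge1$. We conclude as in the proof of Theorem~\ref{thm:upper}, with $C_1$ in place of $C_0$.
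\end{proof}

\section{An Order-oblivious Algorithm for General Independence Systems}

We use the framework of~\cite[Section 4]{MSV}, of which we recall what we need. There is a finite set $\calN$ of \emph{certificates}, each carrying an element of $E$, and a relation $c'\to c$ on $\calN$, read ``$c'$ blocks $c$.'' It is required that, in any sequence of certificates where none blocks a later one, the elements carried are distinct and form an independent set. We write $w_a(c)$ for the weight that $a$ gives to the element of $c$. The symbol $\bot$ neither blocks nor is blocked.

\begin{definition}[\cite{MSV}]\label{def:sampler}
A \emph{$(\gamma,k)$-certificate sampler} is a randomized algorithm $\calP$ that, given a set $R$ of agents and the profile $\bm w(R)$, outputs $\calP_a(R)\in\calN\cup\{\bot\}$ for each $a\in R$, such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\EE\bigl[\sum_{a\in R}w_a(\calP_a(R))\bigr]\ge\gamma\OPT(\bm w(R))$.\label{approx}
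\item $\sum_{a\in R}\PP[\calP_a(R)\to c]\le k$ for every $c\in\calN$.\label{block}
\end{enumerate}
\end{definition}

The input of $\calP$ is a set, so the sampler is not told which agent arrived last. A \emph{random third} of a set keeps each of its members independently with probability $1/3$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\State Let $p=27k/(27k+2)$, and draw $\tau\sim\mathsf{Bin}(m,p)$.
\State \textbf{Learning:} Observe a uniformly random set $T$ of $\tau$ agents.
\State \textbf{Selection:} Start with no accepted certificates.
\For{each arriving agent $a\notin T$}
\State Draw a random third $R_a$ of $T$ and compute $c_a=\calP_a(R_a+a)$, with fresh randomness.
\If{$c_a\ne\bot$ and no accepted certificate blocks $c_a$}
\State Accept $c_a$ and assign its element to $a$.
\EndIf
\EndFor
\end{algorithmic}
\caption{Template for the order-oblivious model}\label{alg:template}
\end{algorithm}

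\begin{theorem}\label{thm:template}
If $\calP$ is a $(\gamma,k)$-certificate sampler for $(E,\calI)$, then Algorithm~\ref{alg:template} is $\gamma/(27k+2)$-competitive in the order-oblivious model.
\end{theorem}

Fix a profile $\bm w$ and an optimal assignment $M^\star$. For $B\subseteq A$, $a\in B$, and $c\in\calN$, define
\[
y^B_a(c)=\PP[\calP_a(R+a)=c],\quad\text{where $R$ is a random third of }B-a,
\]
and let $F(B)=\sum_{a\in B}\sum_{c\in\calN}w_a(c)\,y^B_a(c)$. Conditional on $T$, the certificates $c_a$ of the agents $a\notin T$ are independent, and $c_a=c$ with probability $y^{T+a}_a(c)$.

Two online agents $a$ and $b$ use the different sets $T+a$ and $T+b$, so the blocking property does not directly relate their certificates. Part~\ref{stable} of the next lemma allows us to replace both sets by $T+a+b$.

\begin{lemma}\label{lem:smooth}
For every $B\subseteq A$ and $c\in\calN$, the following holds:
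\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $y^{B-b}_a(c)\le\frac32\,y^B_a(c)$ for all distinct $a,b\in B$.\label{stable}
\item $\sum_{b\in B}\sum_{c':\,c'\to c}y^B_b(c')\le 3k$.\label{load}
\item $F(B)\ge\gamma\sum_{a\in B}w_a(M^\star(a))$.\label{value}
\end{enumerate}
\end{lemma}

\begin{proof}
A random third of $B-a$ misses $b$ with probability $2/3$, and conditional on this it is a random third of $B-a-b$. Hence $y^B_a(c)\ge\frac23y^{B-b}_a(c)$, which is~\ref{stable}.

Now let $R$ be a random third of $B$. For every $b\in B$ and $c'\in\calN$,
\begin{equation}\label{eq:third}
y^B_b(c')=3\,\PP[\,b\in R\text{ and }\calP_b(R)=c'\,].
\end{equation}
Summing over $b\in B$ and over the certificates $c'$ that block $c$, and applying property~\ref{block} to each realization of $R$, gives~\ref{load}. By~\eqref{eq:third} and property~\ref{approx},
\[
F(B)=3\,\EE\Big[\sum_{a\in R}w_a(\calP_a(R))\Big]\ge3\gamma\,\EE[\OPT(\bm w(R))]\ge 3\gamma\,\EE\Big[\sum_{a\in R}w_a(M^\star(a))\Big],
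\]
where the last step holds because the restriction of $M^\star$ to $R$ is feasible. Each agent of $B$ is in $R$ with probability $1/3$, which gives~\ref{value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
No accepted certificate blocks one accepted later, so the assignment is feasible. We may regard all the certificates $c_a$ as drawn right after $T$. A certificate $c_a\neq\bot$ is certainly accepted if it is blocked by no $c_b$ with $b\notin T+a$. Thus, for every arrival order, the weight obtained is at least $P-L$, where
\[
P=\sum_{a\notin T}w_a(c_a)\qquad\text{and}\qquad L=\sum_{a\notin T}\ \sum_{b\notin T+a}w_a(c_a)\,\mathbf 1[c_b\to c_a].
\]

The set $T$ contains each agent independently with probability $p$. Let $\pi(B)=p^{|B|}(1-p)^{m-|B|}$ be its distribution, and let $\lambda=(1-p)/p=2/(27k)$. Removing one agent from a set multiplies its probability by $\lambda$. Substituting $B=S+a$, we get
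\begin{equation}\label{eq:gain}
\EE[P]=\sum_{S\subseteq A}\pi(S)\sum_{a\notin S}\sum_{c\in\calN}w_a(c)\,y^{S+a}_a(c)=\lambda\sum_{B\subseteq A}\pi(B)F(B)=\lambda\,\EE[F(T)].
\end{equation}
Similarly,
\begin{align}
\EE[L]&=\sum_{S\subseteq A}\pi(S)\sum_{\substack{a,b\notin S\\a\ne b}}\ \sum_{\substack{c,c'\in\calN\\c'\to c}}w_a(c)\,y^{S+a}_a(c)\,y^{S+b}_b(c')\notag\\
&=\lambda^2\sum_{B\subseteq A}\pi(B)\sum_{\substack{a,b\in B\\a\ne b}}\ \sum_{\substack{c,c'\in\calN\\c'\to c}}w_a(c)\,y^{B-b}_a(c)\,y^{B-a}_b(c')\notag\\
&\le\frac94\lambda^2\sum_{B\subseteq A}\pi(B)\sum_{a\in B}\sum_{c\in\calN}w_a(c)\,y^B_a(c)\sum_{b\in B}\ \sum_{c':\,c'\to c}y^B_b(c')\notag\\
&\le\frac{27k}{4}\lambda^2\,\EE[F(T)]=\frac\lambda2\,\EE[F(T)].\label{eq:loss}
\end{align}
The first line uses the independence of $c_a$ and $c_b$ given $T$, and the second substitutes $B=S+a+b$. The third applies Lemma~\ref{lem:smooth}\ref{stable} twice and adds the nonnegative terms with $b=a$. The fourth applies Lemma~\ref{lem:smooth}\ref{load}.

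By Lemma~\ref{lem:smooth}\ref{value}, $\EE[F(T)]\ge\gamma p\OPT(\bm w)$. Together with~\eqref{eq:gain} and~\eqref{eq:loss}, this shows that the expected weight is at least
\[
\frac{\lambda p}{2}\,\gamma\OPT(\bm w)=\frac{1-p}{2}\,\gamma\OPT(\bm w)=\frac{\gamma}{27k+2}\OPT(\bm w).\qedhere
\]
\end{proof}

\section{Guarantees for \texorpdfstring{$k$}{k}-bounded Combinatorial Auctions}

We now apply the template to auctions and combine it with the upper bound.

\begin{theorem}\label{thm:kbca}
The $k$-bounded combinatorial auction problem has $1/(27k+2)$-competitive algorithms in the order-oblivious and single-sample prophet models. They run in time polynomial in the size of the hypergraph and of the weight profile.
\end{theorem}

\begin{theorem}\label{thm:tight}
Let $\rho(k,m,n)$ be the optimal competitiveness over $(k,m,n)$-instances in any one of the seven models. Then, for all $k,m,n\in\NN$,
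\[
\frac{1}{58\min\{k,m,\sqrt n\}}\le\rho(k,m,n)\le\frac{C}{\min\{k,m,\sqrt n\}},
\]
where $C$ is the constant of Theorem~\ref{thm:upper}. Moreover, $\inf_{k,n}\rho(k,m,n)=1/m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:kbca}]
We use the sampler of~\cite[Section 5.1]{MSV}. The certificates are the edges, and an edge blocks those that it intersects. Given $R$, maximize $\sum_{a\in R}\sum_{e\in E}w_a(e)z_a(e)$ over $z\ge0$, subject to
\[
\sum_{e\in E}z_a(e)\le1\quad\text{for every }a\in R,\qquad \sum_{a\in R}\sum_{e\ni v}z_a(e)\le1\quad\text{for every }v\in V.
\]
Let $z$ be an optimal solution, chosen by a fixed rule that depends only on $\bm w(R)$. Output $\calP_a(R)=e$ with probability $z_a(e)$, and $\bot$ with the remaining probability. The program is a relaxation of the assignment problem, so~\ref{approx} holds with $\gamma=1$. Adding the constraints of the at most $k$ nodes of an edge gives~\ref{block}. The result follows from Theorem~\ref{thm:template} and Proposition~\ref{prop:models}.
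\end{proof}

In the same way, Theorem~\ref{thm:template} applies to the matroids and matchoids for which polynomial-time $(1,k)$-certificate samplers are constructed in~\cite[Sections 5.2 and 5.3]{MSV}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bounds follow from Theorem~\ref{thm:upper} and Proposition~\ref{prop:models}. For the lower bounds, it suffices by the same proposition to give order-oblivious algorithms with competitiveness at least $1/(29k)$, $1/m$, and $1/(58\sqrt n)$. The first is given by Theorem~\ref{thm:kbca}. For the second, take $\tau=0$, choose an agent uniformly at random, and give it its heaviest edge. This is $1/m$-competitive since $\OPT(\bm w)\le\sum_a\max_e w_a(e)$.

For the third, we use the usual split into small and large bundles. Let $\OPT_0$ be the optimum when only edges of size at most $\sqrt n$ are allowed, and let $w_{\max}=\max_{a,e}w_a(e)$. A matching has at most $\sqrt n$ larger edges, so
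\[
\OPT(\bm w)\le\OPT_0+\sqrt n\,w_{\max}.
\]
Theorem~\ref{thm:kbca}, applied to the small edges, yields expected weight at least $\OPT_0/(29\sqrt n)$. Next, consider the independence system in which at most one edge may be assigned, whose optimum is $w_{\max}$. It has a $(1,1)$-certificate sampler: every edge blocks every edge, and the sampler picks a heaviest agent--edge pair and returns $\bot$ for all other agents. Theorem~\ref{thm:template} then yields expected weight at least $w_{\max}/29$. Running each of these two algorithms with probability $1/2$ gives at least $\OPT(\bm w)/(58\sqrt n)$.
\end{proof}

\section{Table of Previous and New Results}\label{sec:table}

Table~\ref{tab:results} shows the dependence on $k$ in each model.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\toprule
Model & Lower bound & Upper bound\\
\midrule
Prophet IID & $(1-e^{-k})/k$ \cite{MSV} & $\bm{O(1/k)}$\\
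Prophet-secretary & $1/(k+1)$ \cite{CCFPW} & $\bm{O(1/k)}$\\
Prophet & $1/(k+1)$ \cite{CCFPW} & $\bm{O(1/k)}$\\
Single-sample prophet-secretary & $1/(k+1)$ \cite{MSV} & $\bm{O(1/k)}$\\
Secretary & $k^{-k/(k-1)}$ \cite{MSV} & $\bm{O(1/k)}$\\
Single-sample prophet & $\Omega(1/k^2)$ \cite{KP} $\to\bm{1/(27k+2)}$ & $\bm{O(1/k)}$\\
Order-oblivious & $\Omega(1/k^2)$ \cite{KP} $\to\bm{1/(27k+2)}$ & $\bm{O(1/k)}$\\
\bottomrule
\end{tabular}
\caption{Competitiveness for $k$-bounded combinatorial auctions, $k\ge2$, with new results in bold. The previous upper bound was $O(\log(k)/k)$ in every row~\cite{MSV}. The earlier lower bounds are those tabulated in~\cite{MSV}; later refinements of the same order are omitted.}
\label{tab:results}
\end{table}

Two questions remain open. First, we do not determine the leading constant in $\Theta(1/k)$, and our upper bound says nothing new for small $k$. Second, the agents in our instance have many acceptable bundles. For single-minded agents in the prophet model, the optimal competitiveness still lies between $1/(k+1)$~\cite{CCFPW} and $O(\log(k)/k)$~\cite{FPT}.

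\end{document}
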